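\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm2e}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Med}{Med}
\DeclareMathOperator{\sep}{sep}
\newcommand{\cD}{\mathcal{D}}

\title{Medians in partial cubes in near-linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  A median of a vertex-weighted graph is a vertex whose weighted sum
  of distances to all vertices is smallest. B\'en\'eteau, Chalopin,
  Chepoi, and Vax\`es showed that the $\Theta$-classes, the medians,
  and the Wiener index of a median graph can be computed in linear
  time. For arbitrary partial cubes (isometric subgraphs of
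  hypercubes), only quadratic algorithms were known. We solve the
  three problems deterministically in $O(n\log^2 n)$ time on every
  partial cube with $n$ vertices. We also solve them in linear time on
  almost-median graphs, a class containing all median graphs and all
  ample (lopsided) sets. The general algorithm extends to isometric
  subgraphs of Hamming graphs with $m$ edges, where it takes
  $O(m+n\log^2 n)$ time. It rests on two observations. A single
  depth-first search splits a partial cube recursively into
  halfspaces. Moreover, the classes shared by two complementary
  halfspaces can be matched by reading suitable paths in opposite
  directions.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{median problem} asks for the vertices of a graph that
minimize the weighted sum of distances to all vertices. It is a basic
question of facility location. It also appears in network analysis, as
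closeness centrality, and in social choice, as a consensus rule. A
companion quantity is the \emph{Wiener index}, the sum of all pairwise
distances, which comes from mathematical chemistry. In a graph with
$n$ vertices and $m$ edges, both are obtained in $O(nm)$ time by
running a breadth-first search (BFS) from every vertex. Under the
Hitting Set conjecture, the median problem has no truly subquadratic
algorithm even on sparse graphs~\cite{AVW}. Faster algorithms must
therefore use some geometry of the input.

B\'en\'eteau, Chalopin, Chepoi, and Vax\`es~\cite{BCCV} solved both
problems in $O(m)$ time on \emph{median graphs}, in which any three
vertices have exactly one vertex lying between each two of them.
Median graphs are special \emph{partial cubes}, that is, isometric
subgraphs of hypercubes. Partial cubes form a much larger class. They
include the region graphs of hyperplane arrangements, the tope graphs
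of oriented matroids, permutahedra, graphs of linear extensions of
posets, antimatroids, and benzenoids; see~\cite{Ep}.

The edges of a partial cube fall into \emph{$\Theta$-classes}, one for
each coordinate of the hypercube. Deleting a class leaves two convex
parts, called \emph{halfspaces}. Once the classes are known, sums of
distances are easy to evaluate. The difficulty is to find the classes
when only the graph is given. For median graphs, this is the main
technical result of~\cite{BCCV}. For general partial cubes, the best
bound we know of is Eppstein's $O(n^2)$~\cite{Ep}, and the same holds
for the median and the Wiener index.

\subsection*{Our results and motivation}
We extend the main theorem of~\cite{BCCV} from median graphs to all
partial cubes, at the cost of logarithmic factors. On an intermediate
class there is no loss at all. We give deterministic algorithms that
compute the $\Theta$-classes, the value of the median function at
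every vertex, the median set, and the Wiener index
\begin{itemize}
\item in $O(n\log^2 n)$ time for every partial cube
  (Theorems~\ref{t-general} and~\ref{t-median});
\item in $O(m)$ time for every \emph{almost-median graph}
  (Theorems~\ref{t-linear} and~\ref{t-median}). These graphs include
  the median graphs and the ample sets, hence also antimatroids and
  region graphs of simple hyperplane arrangements.
\end{itemize}
Bipartiteness is not essential. For isometric subgraphs of Hamming
graphs we recover the embedding, the medians, and the Wiener index in
$O(m+n\log^2 n)$ time (Theorem~\ref{t-hamming}).

The tools of~\cite{BCCV} are not available in this generality, as the
6-cycle already shows. It has no squares, so its classes cannot be
propagated across squares. It has no peripheral halfspace to peel off.
If every second vertex has weight $1$ and the others have weight $0$,
then the halfspaces carrying more than half of the weight have an
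empty intersection, so the majority rule fails as well.

We proceed differently. Orient the edges away from a basepoint and run
a depth-first search (DFS). The resulting tree describes a recursive
partition of the graph into halfspaces (Lemma~\ref{l-regions}). Given
the classes of two complementary halfspaces, we must decide which of
them are the same. For this we go through the edges joining the two
halves in a suitable order. The classes seen for the first time on the
two tree paths leading to such an edge are the same on both sides, and
they occur in \emph{opposite orders} (Lemma~\ref{l-reversal}). In an
almost-median graph, lowest common ancestor queries locate these
classes in constant time. This gives in particular a short proof of
the theorem of~\cite{BCCV} that does not use lexicographic BFS. In
general, we locate them in the smaller half by a traversal and in the
larger half by a data structure.

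We do not reach $O(m)$ time on all partial cubes, and we leave this
question open. A hypercube has $\frac12 n\log_2 n$ edges, so in terms
of $n$ our bound for the $\Theta$-classes is within a factor
$O(\log n)$ of the size of the output. As in~\cite{BCCV}, the input is
assumed to belong to the stated class. We do not improve the
complexity of recognizing partial cubes.

\subsection*{Related work}
The relation $\Theta$ goes back to Djokovi\'c~\cite{Dj} and
Winkler~\cite{Wi}. Its classes were computed for partial cubes in
$O(nm)$ time in~\cite{AH,IK93}, and in $O(n^2)$ time by
Eppstein~\cite{Ep}. These algorithms also recognize partial cubes and
write down all coordinates of all vertices. Eppstein pointed out that
faster algorithms with a more compact output were not ruled out.
Isometric embeddings into Hamming graphs can be found in $O(n^2)$ time
once the distance matrix is known~\cite{AFISW}.

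For median graphs, an $O(m\log n)$ algorithm for the $\Theta$-classes
was given in~\cite{HIK}, where the idea of recursing on halfspaces
already appears. Almost-median graphs were introduced in~\cite{IK98}.
They are the partial cubes with no convex cycle longer than
four~\cite{KS1}. Their classes are generated by opposite edges of
squares, so listing the squares~\cite{CN} yields an $O(m\log n)$
algorithm; see~\cite{BIK} for recognition algorithms of this
complexity on related classes. In an arbitrary partial cube, $\Theta$
is generated by opposite edges of convex cycles~\cite{KS2}.
Lemma~\ref{l-reversal} is a way of exploiting this phenomenon without
finding the cycles.

The expression of the Wiener index through halfspaces is the \emph{cut
  method} of~\cite{KGM}; see~\cite{CDG} for its extension to
$\ell_1$-graphs. It has led to linear algorithms for benzenoids and
other planar families~\cite{CK,CT}. Berg\'e, Ducoffe, and
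Habib~\cite{BDH} compute all eccentricities of a median graph in
$O(n\log^4 n)$ time. They name almost-median graphs and partial cubes
as natural next targets, and the non-convexity of the boundaries of
halfspaces as the obstacle. The algorithmic tools we use are standard:
lowest common ancestors and heavy paths~\cite{HT}, and persistence by
path copying~\cite{DSST}.

\section{Preliminaries}

Throughout, $G=(V,E)$ is a finite, simple, connected graph with
$n\ge 2$ vertices and $m$ edges, given by adjacency lists. We write
$d(u,v)$ for the length of a shortest $(u,v)$-path. A set of vertices
is \emph{convex} if it contains every shortest path between two of its
vertices. It is \emph{isometric} if it contains at least one such path
for each pair. The \emph{hypercube} $Q_q$ has the subsets of
$\{1,\dots,q\}$ as vertices, two subsets being adjacent when they
differ in one element. A \emph{partial cube} is a graph isomorphic to
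the subgraph induced by an isometric set of a hypercube.

Let $w$ assign a nonnegative weight to each vertex, and put
$w(S)=\sum_{v\in S}w(v)$. The \emph{median function} and the
\emph{Wiener index} are
\[
  F_w(x)=\sum_{v\in V}w(v)\,d(x,v),\qquad
  W_w(G)=\sum_{\{u,v\}\subseteq V}w(u)\,w(v)\,d(u,v).
\]
The \emph{median set} $\Med_w(G)$ is the set of vertices minimizing
$F_w$. We work on a RAM with words of $O(\log n)$ bits, and count an
arithmetic operation or a comparison on weights as one step.

\section{Facts about partial cubes}\label{s-facts}

In Sections~\ref{s-facts}--\ref{s-median}, $G$ is a partial cube with
an arbitrary \emph{basepoint} $v_0$. We fix an isometric embedding of
$G$ into a hypercube that sends $v_0$ to $\varnothing$ and uses every
coordinate. We identify each vertex with its image, so that
$d(u,v)=|u\triangle v|$. The embedding serves only in the proofs; the
algorithms do not know it.

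We call the coordinates \emph{labels}. The label of an edge $uv$ is
the element of $u\triangle v$. The set $E_a$ of edges with label $a$
is a \emph{$\Theta$-class}. This partition of $E$ does not depend on
the embedding, since two edges $uv$ and $xy$ have the same label
exactly when $d(u,x)+d(v,y)\ne d(u,y)+d(v,x)$~\cite{Dj,Wi}. The
\emph{halfspaces} of $a$ are
\[
  H'_a=\{v\in V: a\in v\}\quad\text{and}\quad H''_a=V\setminus H'_a .
\]
We orient each edge from its smaller end $u$ to its larger end
$u\cup\{a\}$. Since $|v|=d(v_0,v)$, one BFS computes this acyclic
orientation. The next lemma is folklore and is proved in the Appendix.

\begin{lemma}[Shortest paths]\label{l-paths}
  Every vertex $x$ of a shortest $(u,v)$-path satisfies
  $u\cap v\subseteq x\subseteq u\cup v$. In particular, halfspaces are
  convex. If $u\subseteq v$, then every shortest $(u,v)$-path is
  directed from $u$ to $v$.
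\end{lemma}

We also recall that $m\le n\log_2 n$ for every partial cube; see,
e.g.,~\cite{Ep}.

The \emph{boundary} $\partial H'_a$ is the set of vertices of $H'_a$
incident with an edge of $E_a$. The partial cube $G$ is
\emph{almost-median} if all boundaries $\partial H'_a$ are
isometric~\cite{IK98}. In a median graph the boundaries are even
convex (see~\cite{BCCV}). Ample sets are isometric and their
boundaries are again ample~\cite{BCDK}, so they are almost-median too.
The graph $Q_3$ minus a vertex is ample but not median.

\section{Computation of the $\Theta$-classes}\label{s-theta}

We first describe a decomposition of $G$ that can be found in linear
time. We then derive from it an $O(m)$ algorithm for almost-median
graphs and an $O(n\log^2 n)$ algorithm for all partial cubes.

\subsection{Halfspaces via DFS}\label{ss-dfs}
Run a DFS from $v_0$ in the oriented graph, scanning the arcs leaving
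each vertex in some fixed order. By Lemma~\ref{l-paths}, the search
reaches all vertices. Let $T$ be its tree, and let $T_c$ be the set of
descendants of $c$, including $c$. For $c\ne v_0$, let $f(c)$ be the
parent of $c$ and $\lambda(c)$ the label of the \emph{tree edge}
$f(c)c$. If $z$ is an ancestor of $v$, then the tree path from $z$ to
$v$ carries each label of $v\setminus z$ once, and no other label.

\begin{lemma}[Greedy paths]\label{l-greedy}
  Let $z$ be a proper ancestor of $v$, and let $zc$ be the first arc
  leaving $z$ such that $c\subseteq v$. Then $c$ is a child of $z$ and
  $v\in T_c$.
\end{lemma}

\begin{proof}
  The vertex $v$ descends from a child of $z$, and this child is a
  subset of $v$. By the choice of $c$, the vertex $v$ is therefore
  still undiscovered just before the arc $zc$ is scanned. In an
  acyclic digraph, when the exploration of a vertex ends, all vertices
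  reachable from it have been discovered. By Lemma~\ref{l-paths}, $v$
  is reachable from $c$, so the exploration of $c$ has not ended at
  that moment. It is not in progress either, because all vertices on
  the stack are subsets of $z$. Hence $c$ becomes a child of $z$, and
  $v$ is discovered during the exploration of $c$.
\end{proof}

Order the children of each vertex by the time of their discovery. For
$c\ne v_0$ with parent $z$, put
\[
  K_c^+=T_c,\qquad
  K_c^-=\{z\}\cup\bigcup\{T_{c'}: c'\text{ is a child of $z$ after }c\},
  \qquad K_c=K_c^-\cup K_c^+ .
\]
If $c$ has a child, then $K_c^+=K_{c'}$ for its first child $c'$;
otherwise $K_c^+=\{c\}$. If $c$ has a next sibling $c'$, then
$K_c^-=K_{c'}$; otherwise $K_c^-=\{z\}$. Also, $V=K_c$ for the first
child $c$ of $v_0$. Thus the sets $K_c$ and the singletons are the
nodes of a binary tree $\cD$ with root $V$, in which $K_c$ has the
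children $K_c^-$ and $K_c^+$. We call these nodes \emph{regions}.

Each region induces a subtree of $T$. The \emph{root} of the region is
the root of this subtree, and it is a subset of every vertex of the
region. The roots of $K_c^-$ and $K_c^+$ are $z$ and $c$. The tree
edges of $K_c$ are those of $K_c^-$, those of $K_c^+$, and $zc$. By
the \emph{labels of a region} we mean the labels of its tree edges.

\begin{lemma}[Regions]\label{l-regions}
  Let $a=\lambda(c)$. Then $K_c^+=K_c\cap H'_a$ and
  $K_c^-=K_c\cap H''_a$. Consequently, all regions are convex, and $a$
  is a label of neither $K_c^-$ nor $K_c^+$.
\end{lemma}

\begin{proof}
  All vertices of $T_c$ contain $a$, and $z=f(c)$ does not. Let $v$
  descend from a child of $z$ after $c$. If $a\in v$, then
  $c\subseteq v$, contrary to Lemma~\ref{l-greedy}. This proves the
  two equalities. By induction from the root of $\cD$, every region is
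  an intersection of halfspaces and hence convex. Finally, an edge
  with label $a$ has an end in each of $H'_a$ and $H''_a$.
\end{proof}

For distinct vertices $u,v$, let $\sep(u,v)$ be the vertex $c$ such
that $K_c$ is the lowest common ancestor of $\{u\}$ and $\{v\}$ in
$\cD$. After linear preprocessing, $\sep(u,v)$ is found in constant
time~\cite{HT}. By Lemma~\ref{l-regions},
\begin{equation}\label{e-sep}
  \lambda(\sep(u,v))\in u\triangle v .
\end{equation}
Order the leaves of $\cD$ so that $K_c^-$ always precedes $K_c^+$, and
denote the resulting order on $V$ by $\prec$. Every region is an
interval of $\prec$. By Lemma~\ref{l-regions} again,
\begin{equation}\label{e-order}
  u\subsetneq v\ \Longrightarrow\ u\prec v .
\end{equation}

An edge $uv$ of $G$ is a \emph{cross edge} of $K_c$ if $\sep(u,v)=c$,
that is, if it joins $K_c^-$ to $K_c^+$. Every edge is a cross edge of
exactly one region $K_c$. By~\eqref{e-sep}, it then has the same label
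as the tree edge $f(c)c$. Scanning the vertices $v$ in the order
$\prec$, we append each arc $uv$ to the list of $\sep(u,v)$. This
gives the following.

\begin{proposition}\label{p-dfs}
  In $O(m)$ time one can compute $T$, $\cD$, $\prec$, and the cross
  edges of every region $K_c$, sorted by their ends in $K_c^+$. Given
  the partition of the tree edges by label, the $\Theta$-classes are
  obtained in $O(m)$ additional time.
\end{proposition}

\subsection{The labels shared by two halfspaces}\label{ss-shared}
Fix $c\ne v_0$, and put $z=f(c)$ and $a=\lambda(c)$. Let
$x_0^-x_0^+,\dots,x_r^-x_r^+$ be the cross edges of $K_c$, where
$x_j^\pm\in K_c^\pm$ and $x_0^+\prec\dots\prec x_r^+$.
By~\eqref{e-order}, the first one is $zc$. Put
\[
  X_j=x_j^+\setminus c=x_j^-\setminus z,\qquad
  N_j=X_j\setminus(X_0\cup\dots\cup X_{j-1}).
\]
Thus $X_0=N_0=\varnothing$, and by~\eqref{e-order},
\begin{equation}\label{e-index}
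  X_k\subsetneq X_j\ \Longrightarrow\ k<j .
\end{equation}
Let $P_j^\pm$ be the tree path from the root of $K_c^\pm$ to
$x_j^\pm$. Both $P_j^-$ and $P_j^+$ carry the set of labels $X_j$. We
think of $N_j$ as the labels that are \emph{new} at the $j$th cross
edge.

\begin{lemma}\label{l-cross}
  For any $y^-\in K_c^-$ and $y^+\in K_c^+$, there is an index $k$
  such that
  \[
    (y^-\cap y^+)\setminus c\ \subseteq\ X_k\ \subseteq\
    (y^-\cup y^+)\setminus c .
  \]
\end{lemma}

\begin{proof}
  A shortest $(y^-,y^+)$-path stays in the convex set $K_c$, so it
  contains a cross edge $x_k^-x_k^+$. Apply Lemma~\ref{l-paths} to the
  vertex $x_k^+$ of this path.
\end{proof}

\begin{corollary}\label{c-shared}
  The set of labels common to $K_c^-$ and $K_c^+$ is the disjoint
  union of $N_1,\dots,N_r$.
\end{corollary}

\begin{proof}
  A label of $N_j$ occurs on both $P_j^-$ and $P_j^+$. Conversely, a
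  common label $b$ does not belong to $c$, and it belongs to some
  $y^-\in K_c^-$ and some $y^+\in K_c^+$. By Lemma~\ref{l-cross}, $b$
  lies in some $X_k$.
\end{proof}

The labels of $X_j$ may appear on $P_j^-$ and $P_j^+$ in quite
different orders. For the new labels, however, one order determines
the other.

\begin{lemma}[Reversal]\label{l-reversal}
  The labels of $N_j$ occur on $P_j^-$ and on $P_j^+$ in opposite
  orders.
\end{lemma}

\begin{proof}
  Suppose that $b,b'\in N_j$ and that $b$ precedes $b'$ on both paths.
  Let $y^\pm$ be the vertex of $P_j^\pm$ immediately after the edge
  with label $b$. Both $y^-$ and $y^+$ contain $b$, and neither
  contains $b'$. Lemma~\ref{l-cross} gives an index $k$ with
  $b\in X_k\subseteq X_j\setminus\{b'\}$. By~\eqref{e-index} we have
  $k<j$, contrary to $b\in N_j$.
\end{proof}

\subsection{$\Theta$-classes of almost-median graphs}
When the boundaries are isometric, each new label can be read off from
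two consecutive cross edges. We keep the notation of
Section~\ref{ss-shared}, and for $1\le j\le r$ we put
$c_j=\sep(x_{j-1}^+,x_j^+)$.

\begin{lemma}\label{l-square}
  Suppose that $G$ is almost-median and $b\in N_j$. Then
  $\lambda(c_j)=b$, and there is $k<j$ such that $x_k^+x_j^+$ is a
  cross edge of $K_{c_j}$.
\end{lemma}

\begin{proof}
  The boundary $\partial H'_a$ contains $c$ and $x_j^+$, and these
  vertices are distinct. Hence it contains a shortest
  $(c,x_j^+)$-path. This path is directed and lies in $K_c^+$. Let $y$
  be its last vertex before $x_j^+$. Since $y\in\partial H'_a$, the
  set $y\setminus\{a\}$ is a vertex. It lies on a shortest
  $(z,y)$-path, and therefore in $K_c$. Thus $y=x_k^+$ for some $k$,
  and $k<j$ by~\eqref{e-index}. As $b\notin X_k$, the edge $yx_j^+$
  has label $b$.

  Let $c'=\sep(y,x_j^+)$. Then $\lambda(c')=b$, $y\in K_{c'}^-$, and
  $x_j^+\in K_{c'}^+$. Since $y\preceq x_{j-1}^+\prec x_j^+$ and
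  $K_{c'}$ is an interval of $\prec$, we have $x_{j-1}^+\in K_{c'}$.
  This vertex does not contain $b$, because $b\in N_j$. By
  Lemma~\ref{l-regions} it belongs to $K_{c'}^-$, whence $c_j=c'$.
\end{proof}

\begin{algorithm}[ht]
  \caption{$\Theta$-classes of an almost-median graph}\label{a-linear}
  \DontPrintSemicolon
  Compute the data of Proposition~\ref{p-dfs}\;
  $\Gamma\leftarrow$ the edgeless graph on $V\setminus\{v_0\}$\;
  \ForEach{$c\ne v_0$, with cross edges $x_0^-x_0^+,\dots,x_r^-x_r^+$}{
    \For{$j\leftarrow 1$ \KwTo $r$}{
      $c_j\leftarrow\sep(x_{j-1}^+,x_j^+)$\;
      \If{$x_k^+x_j^+$ is a cross edge of $K_{c_j}$ for some $k$}{
        join $c_j$ and $\sep(x_k^-,x_j^-)$ in $\Gamma$\;
      }
    }
  }
  Group the edges $uv$ of $G$ by the component of $\Gamma$ containing
  $\sep(u,v)$\;
\end{algorithm}

\begin{theorem}\label{t-linear}
  The $\Theta$-classes of an almost-median graph can be computed in
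  $O(m)$ time.
\end{theorem}

\begin{proof}
  We use Algorithm~\ref{a-linear}, and view a vertex $c$ of $\Gamma$
  as the tree edge $f(c)c$. If $x_k^+x_j^+$ is a cross edge of
  $K_{c_j}$, then
  $x_k^-\triangle x_j^-=x_k^+\triangle x_j^+=\{\lambda(c_j)\}$.
  By~\eqref{e-sep}, adjacent vertices of $\Gamma$ therefore have the
  same label.

  Conversely, we show by induction on the size of a region that its
  tree edges with a given label $b$ lie in one component of $\Gamma$.
  This is trivial for singletons, so consider $K_c$. If
  $b=\lambda(c)$, there is only one such edge, by
  Lemma~\ref{l-regions}. If $b$ is a label of just one of $K_c^-$ and
  $K_c^+$, the induction hypothesis applies. Otherwise $b\in N_j$ for
  some $j$, by Corollary~\ref{c-shared}. By Lemma~\ref{l-square}, the
  algorithm then joins a tree edge of $K_c^+$ with label $b$ to a tree
  edge of $K_c^-$ with label $b$. The induction hypothesis for the two
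  sides completes the step.

  The inner loop is executed at most $m$ times in total. Its test
  needs two searches. The first is for the cross edge $yx_j^+$ of
  $K_{c_j}$ with larger end $x_j^+$. The second is for the cross edge
  of $K_c$ with larger end $y$. Each search asks for an edge specified
  by a pair of vertices, namely its value of $\sep$ and its larger
  end. No search depends on $\Gamma$. So we answer all first searches
  together, and then all second searches, by radix sorting the
  requested pairs along with the pairs of the $m$ edges. This takes
  $O(m)$ time, as does the computation of the components of $\Gamma$.
\end{proof}

\subsection{$\Theta$-classes of partial cubes}\label{ss-general}
In a general partial cube, the new labels can be scattered along
$P_j^-$ and $P_j^+$. We can afford to traverse these paths in the
smaller of $K_c^-$ and $K_c^+$, but not in the larger. There we use
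the following data structure. A \emph{dictionary} is a set of entries,
each with a \emph{key} in $\{1,\dots,n\}$ and a one-word \emph{value},
the keys being distinct. The next lemma is standard, and its proof is
in the Appendix.

\begin{lemma}\label{l-dict}
  Dictionaries can be stored so as to support the following
  operations.
  \begin{enumerate}
  \item Create a copy of a dictionary with one entry inserted or
    deleted, keeping the original, in $O(\log n)$ time and space.
  \item Given dictionaries $A$ and $B$ such that every key of $B$ is a
    key of $A$, list the $t$ entries of $A$ whose keys are missing
    from $B$, in $O((t+1)\log n)$ time.
  \end{enumerate}
\end{lemma}

We now describe a recursive procedure $\mathrm{Name}(K)$. For a region
$K$, it assigns an integer \emph{name} to each tree edge of $K$, so
that two tree edges get the same name if and only if they have the
same label. Names are allocated consecutively from $1$, and they are
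local to the call.

Let $K=R_0\supset R_1\supset\dots\supset R_s$ be a \emph{heavy path}
of $\cD$: the region $R_{i+1}$ is a largest child of $R_i$, and $R_s$
is a singleton. Let $S_i$ be the other child of $R_i$. Let $a_i$ be
the label of the tree edge joining $S_i$ and $R_{i+1}$. By
Lemma~\ref{l-regions}, $a_i$ is not a label of $S_i$ or $R_{i+1}$. In
particular, $a_0,\dots,a_{s-1}$ are distinct.

The procedure begins by calling $\mathrm{Name}(S_i)$ for every $i$. It
keeps only the resulting partitions of the tree edges of the $S_i$. A
name later given to a label of $S_i$ is stored with the corresponding
part, so every tree edge can read it in constant time. Next, the
procedure names $a_0,\dots,a_{s-1}$ by $1,\dots,s$.

Let $z_K$ be the root of $K$. For $v\in K$, let $D(v)$ denote the
dictionary with one entry for each label $b\in v\setminus z_K$. The
key of this entry is the name of $b$. Its value is the depth in $T$ of
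the edge with label $b$ on the tree path to $v$. Thus $D(v)$ and
$D(f(v))$ differ by one entry. For $i=s,s-1,\dots,0$, we establish the
following invariant.

\begin{quote}
  $(\mathrm{I}_i)$ The labels named so far are $a_0,\dots,a_{s-1}$ and
  the labels of $R_i$. Each has one name, and different labels have
  different names. Each tree edge of $R_i$ has access to the name of
  its label, and $D(v)$ is stored for every $v\in R_i$.
\end{quote}

The tree path from $z_K$ to the vertex of $R_s$ carries only labels
among $a_0,\dots,a_{s-1}$. So $(\mathrm{I}_s)$ is obtained by at most
$s$ insertions. To pass from $(\mathrm{I}_{i+1})$ to $(\mathrm{I}_i)$,
write $R_i=K_c$, $L=R_{i+1}$, $S=S_i$, and $a=a_i$. Thus
$\{L,S\}=\{K_c^-,K_c^+\}$. We use the notation of
Section~\ref{ss-shared}, with the superscripts $L$ and $S$ in place of
the corresponding signs, and run Algorithm~\ref{a-attach}. At its
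start, all parts of the partition of the tree edges of $S$ are
regarded as \emph{unnamed}.

\begin{algorithm}[ht]
  \caption{Attaching the smaller side $S$ to the larger side
    $L$}\label{a-attach}
  \DontPrintSemicolon
  Obtain $D(\text{root of }S)$ from $D(\text{root of }L)$ by inserting
  or deleting $a$, and mark the root of $S$\;
  \For{$j\leftarrow 1$ \KwTo $r$}{
    Climb in $T$ from $x_j^S$ to the first marked vertex $u$, and let
    $Q$ be the tree path from $u$ to $x_j^S$\;
    Let $b_1,\dots,b_t$ be the unnamed labels of $Q$, in their order
    on $Q$\;
    \If{$t>0$}{
      $A\leftarrow D(x_j^L)$\;
      $B\leftarrow D(u)$ with the named labels of $Q$ inserted\;
      Delete $a$ from $A$ and from $B$, if present\;
      List the entries of $A$ missing from $B$, by decreasing value\;
      Give $b_1,\dots,b_t$ the keys of these entries as names, in this
      order\;
    }
    Compute $D(v)$ for the unmarked vertices $v$ of $Q$, and mark
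    them\;
  }
  Give a fresh name to each label of $S$ that is still unnamed\;
  Compute $D(v)$ for the unmarked vertices $v$ of $S$, parents first\;
\end{algorithm}

\begin{lemma}\label{l-attach}
  Algorithm~\ref{a-attach} transforms $(\mathrm{I}_{i+1})$ into
  $(\mathrm{I}_i)$ in $O(r+|S|\log n)$ time.
\end{lemma}

\begin{proof}
  We claim that the following holds before iteration $j$. The marked
  vertices are those of $P_0^S,\dots,P_{j-1}^S$, and their
  dictionaries are correct. The named labels of $S$ are those of
  $X_0\cup\dots\cup X_{j-1}$, and each has the name it has in $L$.
  This is clear for $j=1$.

  Consider iteration $j$. All labels on the part of $P_j^S$ up to $u$
  are named. Hence $b_1,\dots,b_t$ are exactly the labels of $N_j$, in
  their order on $P_j^S$. Suppose that $t>0$, and put
  $Z=f(c)\setminus z_K$. After the deletion of $a$, the keys of $A$
  are the names of $Z\cup X_j$, and the keys of $B$ are the names of
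  $Z\cup(X_j\setminus N_j)$. So Lemma~\ref{l-dict}(2) applies, and it
  returns the names that the labels of $N_j$ have in $L$. Sorting by
  decreasing value arranges them in the reverse of their order on
  $P_j^L$. By Lemma~\ref{l-reversal}, this is their order on $P_j^S$.
  Thus $b_1,\dots,b_t$ receive the right names. All labels of $Q$ are
  now named, so the dictionaries along $Q$ can be computed. This
  proves the claim.

  By Corollary~\ref{c-shared}, a label of $S$ left unnamed by the loop
  is not a label of $L$. It is also none of the $a_h$: for $h>i$, the
  label $a_h$ is a label of $L$, and for $h\le i$, it is not a label
  of $S$. Giving it a fresh name is therefore correct. The remaining
  tree edge $f(c)c$ has the name of $a$. Hence $(\mathrm{I}_i)$ holds.

  The paths $Q$ are edge-disjoint, and $t$ is at most the length of
  $Q$. An iteration in which $Q$ has $\ell$ edges takes
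  $O(1+\ell\log n)$ time, including the sorting. The steps outside the
  loop take $O(|S|\log n)$ time.
\end{proof}

\begin{theorem}\label{t-general}
  The $\Theta$-classes of a partial cube can be computed in
  $O(n\log^2 n)$ time and $O(n\log n)$ space.
\end{theorem}

\begin{proof}
  By Proposition~\ref{p-dfs} and invariant $(\mathrm{I}_0)$, it
  suffices to run $\mathrm{Name}(V)$. Each region $K_c$ is treated by
  Algorithm~\ref{a-attach} exactly once. Each edge of $G$ is a cross
  edge of one region, so the terms $r$ in Lemma~\ref{l-attach} sum to
  at most $m$. The smaller child of a region has at most half of its
  vertices. So each vertex lies in at most $\log_2 n$ smaller
  children, and the terms $|S|$ sum to at most $n\log_2 n$. The heavy
  paths are disjoint, so establishing the invariants $(\mathrm{I}_s)$
  costs $O(n\log n)$ in total. The running time is thus
  $O(m+n\log^2 n)=O(n\log^2 n)$.

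  A call on $K$ creates dictionaries of total size $O(|K|\log n)$. It
  does so only after its recursive calls have ended, and it discards
  them when it returns. This gives the space bound.
\end{proof}

\section{The median of $G$}\label{s-median}

We now derive the medians and the Wiener index from the
$\Theta$-classes. The tree $T$ takes over the role played
in~\cite{BCCV} by peripheral halfspaces and by the majority rule.

\subsection{The weights of the halfspaces}

\begin{lemma}\label{l-weights}
  For each label $a$, the halfspace $H'_a$ is the disjoint union of
  the sets $T_c$ with $\lambda(c)=a$.
\end{lemma}

\begin{proof}
  The tree path from $v_0$ to $v$ has exactly one edge with label $a$
  if $a\in v$, and none otherwise.
\end{proof}

All weights $w(T_c)$ are computed in one bottom-up traversal of $T$.
Summing them by label gives all weights $w(H'_a)$ and
$w(H''_a)=w(V)-w(H'_a)$ in $O(n)$ time.

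\subsection{The median set and the Wiener index}

\begin{theorem}\label{t-median}
  The values $F_w(v)$ for all $v\in V$, the median set $\Med_w(G)$,
  and the Wiener index $W_w(G)$ can be computed in $O(n\log^2 n)$ time
  if $G$ is a partial cube, and in $O(m)$ time if $G$ is
  almost-median.
\end{theorem}

\begin{proof}
  Compute the $\Theta$-classes by Theorem~\ref{t-general} or
  Theorem~\ref{t-linear}, and then the weights of the halfspaces. The
  value $F_w(v_0)$ is given by the BFS from $v_0$. Let $c\ne v_0$ and
  $a=\lambda(c)$. Moving from $f(c)$ to $c$ decreases by one the
  distance to each vertex of $H'_a$, and increases by one the distance
  to each vertex of $H''_a$. Hence
  \[
    F_w(c)=F_w(f(c))+w(H''_a)-w(H'_a).
  \]
  A top-down traversal of $T$ thus yields all values of $F_w$, and so
  its minimizers. Finally, $d(u,v)$ is the number of labels whose
  halfspaces separate $u$ from $v$. This gives the cut
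  formula~\cite{KGM}
  \[
    W_w(G)=\sum_a w(H'_a)\,w(H''_a),
  \]
  which has at most $n-1$ terms.
\end{proof}

\section{The median problem in partial Hamming graphs}

A \emph{Hamming graph} has as vertices the words of a fixed length
over a finite alphabet, two words being adjacent when they differ in
exactly one position. Its isometric subgraphs are the \emph{partial
  Hamming graphs}. They include the partial cubes and the quasi-median
graphs, and they may have quadratically many edges. In this section,
$G$ is a partial Hamming graph.

\subsection{Labels and regions}
Fix an embedding that sends $v_0$ to the word $0\cdots0$. A
\emph{label} is now a pair $(i,\sigma)$ such that $\sigma\ne0$ and
some vertex has the letter $\sigma$ in position $i$. We identify a
vertex with the set of labels it realizes, and define $H'_a$ and
$H''_a$ as before. Two distinct labels with the same position are
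\emph{rivals}. No vertex contains two rivals.

An edge either adds a label, or exchanges a label for one of its
rivals. We call it \emph{vertical} in the first case and
\emph{horizontal} in the second. Since $d(v_0,v)=|v|$, a BFS
distinguishes the two kinds and orients the vertical edges. A shortest
$(u,v)$-path changes only the positions in which $u$ and $v$ differ,
and it changes each of them once. Hence Lemma~\ref{l-paths} still
holds, a directed path being one made of vertical edges traversed
forwards.

Run the DFS of Section~\ref{ss-dfs} on the vertical edges.
Lemmas~\ref{l-greedy} and~\ref{l-regions} and the
properties~\eqref{e-sep} and~\eqref{e-order} were derived from
Lemma~\ref{l-paths} alone, so they remain valid.

Consider a region $K_c$, with $z=f(c)$ and $a=\lambda(c)$. Its cross
edges $x_j^-x_j^+$ may now be horizontal. We sort them by $x_j^+$ as
before, and among those with the same end $x_j^+$ we put the vertical
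one, if any, first. This takes $O(m)$ time over all regions. Let
$X_j=x_j^+\setminus c$, and define $N_j$ and $P_j^\pm$ as before.
Then~\eqref{e-index} holds, and no $X_j$ contains a rival of $a$. The
path $P_j^+$ carries the labels $X_j$. The path $P_j^-$ carries $X_j$
if the $j$th cross edge is vertical. If it is horizontal, then $P_j^-$
carries $X_j\cup\{a'_j\}$ for some rival $a'_j$ of $a$.

Lemma~\ref{l-cross}, Corollary~\ref{c-shared}, and
Lemma~\ref{l-reversal} hold with the same proofs. In the proof of the
last one, $y^-$ may contain $a'_j$. But $X_k$ cannot, so we still get
$X_k\subseteq X_j\setminus\{b'\}$. It remains to locate the extra
label.

\begin{lemma}\label{l-rival}
  If the $j$th cross edge is horizontal, then $a'_j$ precedes all
  labels of $N_j$ on $P_j^-$.
\end{lemma}

\begin{proof}
  Suppose that $b\in N_j$ precedes $a'_j$. Let $y$ be the vertex of
  $P_j^-$ immediately after the edge with label $b$. Then
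  $y\subseteq x_j^+$, so a shortest $(y,x_j^+)$-path is directed. It
  lies in $K_c$, and therefore contains a vertical cross edge
  $x_k^-x_k^+$ with $b\in X_k\subseteq X_j$. If $X_k\ne X_j$, then
  $k<j$ by~\eqref{e-index}. If $X_k=X_j$, then $k<j$ because the
  vertical edge comes first. Both cases contradict $b\in N_j$.
\end{proof}

\subsection{The algorithm}

\begin{theorem}\label{t-hamming}
  Let $G$ be a partial Hamming graph. In $O(m+n\log^2 n)$ time one can
  compute the partition of the edges of $T$ by label and the partition
  of the labels by position; these determine an isometric embedding
  of $G$ into a Hamming graph. The values $F_w(v)$ for all $v\in V$,
  the median set, and the Wiener index can be computed within the same
  time.
\end{theorem}

\begin{proof}
  We run $\mathrm{Name}(V)$, changing only those iterations of
  Algorithm~\ref{a-attach} in which the cross edge is horizontal.

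  Suppose first that $L=K_c^-$. The unnamed labels of $Q$ are still
  those of $N_j$. If $t>0$, the entries of $A$ missing from $B$ are
  those of $N_j\cup\{a'_j\}$. By Lemma~\ref{l-rival}, the entry of
  $a'_j$ has the smallest value. We discard it and continue as before.

  Now suppose that $S=K_c^-$. Then $a'_j$ lies on $P_j^S$, and it is
  not a label of $L$, since all vertices of $L$ contain $a$. We
  maintain that, before iteration $j$, the named labels of $S$ are
  those of $X_0\cup\dots\cup X_{j-1}$ together with the rivals $a'_k$,
  $k<j$, and that exactly the latter are \emph{flagged}. Each marked
  vertex records the flagged label it contains, if any; there is at
  most one. By inspecting $u$ and $Q$, we see whether $P_j^S$ carries
  a flagged label. If it does, that label is $a'_j$. If it does not,
  then the unnamed labels of $Q$ are those of $N_j\cup\{a'_j\}$, and
  $a'_j$ is the first of them by Lemma~\ref{l-rival}. In that case we
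  give $a'_j$ a fresh name and flag it. Either way, $a'_j$ is now
  identified, and the unnamed labels of $Q$ are those of $N_j$. We
  continue as before, except that $a'_j$ is also deleted from $B$.

  With these changes the proof of Lemma~\ref{l-attach} applies. An
  iteration in which $Q$ has no edge still takes constant time. Thus
  the tree edges are partitioned by label in $O(m+n\log^2 n)$ time.

  To find the rivals, compute for each vertex $v$ the sum $\Sigma(v)$
  of the names of its labels, by a traversal of $T$. Let $uv$ be a
  horizontal edge with $u\prec v$. By Lemma~\ref{l-regions}, the label
  in $v\setminus u$ is $\lambda(\sep(u,v))$. The name of the label in
  $u\setminus v$ then follows from $\Sigma(u)-\Sigma(v)$. Any two
  rivals are exchanged by some edge, as one sees on a shortest path
  between vertices containing them. So the partition of the labels by
  position is obtained in $O(m)$ time.

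  Let $V_{i,\sigma}$ be the set of vertices with the letter $\sigma$
  in position $i$. For $\sigma\ne0$, the weights $w(V_{i,\sigma})$ are
  computed as in Lemma~\ref{l-weights}, and $w(V_{i,0})$ follows by
  subtraction. Counting distances position by position, we get
  \[
    F_w(c)=F_w(f(c))+w(V_{i,0})-w(V_{i,\sigma})
    \qquad\text{if }\lambda(c)=(i,\sigma),
  \]
  and
  \[
    W_w(G)=\frac12\sum_i\Bigl(w(V)^2-\sum_\sigma w(V_{i,\sigma})^2\Bigr).
  \]
  There are at most $n-1$ labels, so these formulas are evaluated in
  $O(n)$ time.
\end{proof}

\appendix
\section{Proofs of the auxiliary lemmas}

\begin{proof}[Proof of Lemma~\ref{l-paths}]
  Every $(u,v)$-path changes each label of $u\triangle v$ at least
  once. A shortest one has $|u\triangle v|$ edges, so it changes each
  of these labels exactly once and changes no other. Its vertices
  therefore contain $u\cap v$ and are contained in $u\cup v$. The
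  first inclusion shows that $H'_a$ is convex, and the second that
  $H''_a$ is convex. If $u\subseteq v$, then every step adds a label.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l-dict}]
  Store a dictionary as a binary trie of height $\lceil\log_2 n\rceil$
  on its keys, with the values at the leaves. An empty subtree is a
  null pointer, and each node records the number of keys below it. An
  insertion or deletion affects only one root-to-leaf path. We copy
  this path and share all other nodes with the original, which
  proves~(1).

  For (2), traverse the tries of $A$ and $B$ together from their
  roots. Since the keys of $B$ are among those of $A$, the difference
  of the counters of two corresponding nodes is the number of missing
  keys below them. We descend only where this difference is positive.
  Every node at which we descend lies on the path to one of the $t$
  missing keys, so $O((t+1)\log n)$ nodes are examined.
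\end{proof}

\end{document}
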